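\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Keisler's order and Boolean ultrapowers]{A short proof of the Boolean ultrapower characterization of Keisler's order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parente proved that Keisler's order $\trianglelefteq_\kappa$ is unchanged if ultrapowers are replaced by regular Boolean ultrapowers over $\kappa^+$-c.c.\ complete Boolean algebras of size at most $2^\kappa$. We give a short, self-contained proof. It uses neither the existence theorem nor the separation of variables theorem of Malliaris and Shelah, and it works for all complete Boolean algebras.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa$ is an infinite cardinal and theories are complete and countable. Boolean algebras satisfy $0\ne1$. Homomorphisms are only required to preserve the finite Boolean operations.

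\subsection*{Definitions}
Let $\B$ be a complete Boolean algebra and $M$ a structure. A \emph{name} is a function from a maximal antichain of $\B$ into $M$. A nonzero $w\in\B$ \emph{decides} an element $b$ if $w\le b$ or $w\wedge b=0$. It \emph{decides} a name $\tau$ if $w\le v$ for some $v\in\operatorname{dom}\tau$, and we then write $\tau(w)=\tau(v)$. The value $\val{\varphi(\bar\tau)}$ is the join of all $w$ that decide the finitely many names $\bar\tau$ and satisfy $M\models\varphi(\bar\tau(w))$. So any $w$ that decides these names also decides $\val{\varphi(\bar\tau)}$, and
\begin{equation}\label{eq:value}
w\le\val{\varphi(\bar\tau)}\iff M\models\varphi(\bar\tau(w)).
\end{equation}

For an ultrafilter $U$ on $\B$, the \emph{Boolean ultrapower} $M^{\B}/U$ consists of the names modulo the relation $\val{\sigma=\tau}\in U$. It satisfies \L o\'s's theorem \cite[Theorem 1.5]{Man}: $M^{\B}/U\models\varphi(\bar\tau/U)$ if and only if $\val{\varphi(\bar\tau)}\in U$. For $\B=\Pow(I)$ it is the ordinary ultrapower $M^I/U$. We say that $U$ \emph{$\kappa^+$-saturates} $T$ if $M^{\B}/U$ is $\kappa^+$-saturated for every $\kappa^+$-saturated $M\models T$.

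The ultrafilter $U$ is \emph{$\kappa$-regular} if there are $z_\alpha\in U$ $(\alpha<\kappa)$ and a maximal antichain $W$ such that each $w\in W$ decides every $z_\alpha$, and $w\le z_\alpha$ for only finitely many $\alpha$. For $\B=\Pow(I)$ this is the usual notion: each point of $I$ lies in $z_\alpha$ for only finitely many $\alpha$.

Following Keisler \cite{K67}, write $T_0\trianglelefteq_\kappa T_1$ if, for every $\kappa$-regular ultrafilter $D$ on $\Pow(\kappa)$ and all $M_0\models T_0$ and $M_1\models T_1$, the $\kappa^+$-saturation of $M_1^\kappa/D$ implies that of $M_0^\kappa/D$.

\begin{theorem}
For complete countable theories $T_0,T_1$, the following are equivalent.
\begin{itemize}
\item[(a)] $T_0\trianglelefteq_\kappa T_1$.
\item[(b)] For every complete Boolean algebra $\B$, every $\kappa$-regular ultrafilter on $\B$ that $\kappa^+$-saturates $T_1$ also $\kappa^+$-saturates $T_0$.
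\item[(c)] The assertion in \textup{(b)} holds for all $\kappa^+$-c.c.\ complete Boolean algebras of cardinality at most $2^\kappa$.
\end{itemize}
\end{theorem}

\subsection*{Previous results}
The equivalence of (a) and (c) is the main theorem of Parente \cite[Theorem 3.9]{Par}. His proof has three ingredients.
\begin{itemize}
\item The \emph{existence theorem} of Malliaris and Shelah \cite[Theorem 8.1]{MS} represents $\B$ as the quotient of $\Pow(\kappa)$ by a regular good filter.
\item Their \emph{separation of variables} theorem \cite[Theorem 6.13]{MS} relates saturation of ultrapowers to a combinatorial property, morality, of ultrafilters on such a quotient.
\item Parente's own \cite[Theorem 3.8]{Par} shows that morality is equivalent to saturation of regular Boolean ultrapowers.
\end{itemize}
See \cite{Mal} for a recent account of the first two.

Independently, Ulrich \cite{U18} proved a version for all $\kappa^+$-c.c.\ complete algebras, with a notion of saturation that also covers nonregular ultrafilters. He proves a compactness theorem for Boolean-valued models and generalizes the two theorems of Malliaris and Shelah. In \cite[\S3]{U17} he remarks that the existence theorem holds without the chain condition when $|\B|\le2^\kappa$. The proofs of Parente and Ulrich are the simplest I know of, and I know of no source that removes both restrictions on $\B$.

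\subsection*{What is new}
We replace both the existence theorem and separation of variables by one lifting lemma (Lemma~\ref{lem:lift}), proved from scratch in about a page. Two observations make this possible.

First, $\B$ need not be represented as a quotient of $\Pow(\kappa)$. To realize one type, it is enough to have a homomorphism $\Pow(\kappa)\to\B$ along which we can lift the truth values of the formulas about its parameters. We construct this homomorphism directly, and we lift multiplicative refinements exactly. So there are no errors modulo a filter to repair afterwards, and no good or excellent filter is needed.

Second, we work modulo one fixed ideal, the nowhere dense sets. The construction in \cite{MS} maintains a growing filter and two families of functions independent modulo that filter, and it alternates between two kinds of step. Ours maintains only a homomorphism defined on a small subalgebra, and treats each requirement once.

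Neither the size of $\B$ nor its antichains play any role. This gives (b), and in particular a positive answer to \cite[Question 3.10]{Par}, which asks whether the chain condition can be dropped.

\subsection*{Borrowed ideas}
Pulling an ultrafilter back along a homomorphism is the idea of \cite{MS}, and our $T$-patterns are a variant of the possibility patterns defined there. Lemma~\ref{lem:sat} is a form of the standard saturation criterion, which goes back to Keisler \cite{K67}; for Boolean ultrapowers see \cite{Sh,Par,U18}. Formula \eqref{eq:B} comes from the constructions of good ultrafilters by Keisler \cite{K64} and Kunen \cite{Kun}. The dense set in Lemma~\ref{lem:split} is the classical one of Hewitt--Marczewski--Pondiczery and Engelking--Kar\l owicz \cite{EK}. Ideals defined from independent families go back to Posp\'\i\v sil; see \cite{GH}. Everything we need from these sources is proved below.

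\section{Patterns and saturation}

Let $S$ be the set of finite subsets of $\kappa$. For a family $(b_\alpha)_{\alpha<\kappa}$ in a Boolean algebra and $s\in S$, write $b_s=\bigwedge_{\alpha\in s}b_\alpha$, with $b_\emptyset=1$.

A \emph{pattern} in $\B$ is a function $a\colon S\to\B$ such that $a(\emptyset)=1$ and $a(t)\le a(s)$ whenever $s\subseteq t$. An ultrafilter $U$ \emph{solves} $a$ if there are $b_\alpha\in U$ $(\alpha<\kappa)$ with
\[
b_s\le a(s)\qquad\text{for all }s\in S.
\]
We call such a family a \emph{solution} of $a$ in $U$.

Fix a set $Y$ of $\kappa$ variables and a further variable $x$. Let $L_T$ be the Boolean algebra of formulas with free variables in $Y$, modulo equivalence in $T$. Then $|L_T|\le\kappa$. A \emph{$T$-pattern} in $\B$ is a pattern of the form
\begin{equation}\label{eq:pattern}
a(s)=h(\psi_s),\qquad \psi_s=\exists x\bigwedge_{\alpha\in s}\varphi_\alpha(x,Y),
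\end{equation}
where $h\colon L_T\to\B$ is a homomorphism and $(\varphi_\alpha)_{\alpha<\kappa}$ is a sequence of formulas. By definition, a homomorphic image of a $T$-pattern is a $T$-pattern.

\begin{lemma}\label{lem:sat}
Let $U$ be a $\kappa$-regular ultrafilter on a complete Boolean algebra $\B$, and let $M\models T$. Then $M^{\B}/U$ is $\kappa^+$-saturated if and only if $U$ solves every $T$-pattern with values in $U$.
\end{lemma}

The second condition does not mention $M$, so both conditions are equivalent to ``$U$ $\kappa^+$-saturates $T$''.

\begin{proof}
Let $(z_\alpha)$ and $W$ witness regularity, and put $F(w)=\{\alpha:w\le z_\alpha\}$. We may split each $w\in W$ into pieces that decide finitely many given elements and names, which may depend on $w$. The refined antichain still witnesses regularity, and each piece of $w$ has the same finite set $F(w)$.

($\Leftarrow$) Write a given $1$-type over at most $\kappa$ parameters as $\{\varphi_\alpha(x,\tau/U):\alpha<\kappa\}$, where $\tau=(\tau_y)_{y\in Y}$ is a family of names. By \eqref{eq:value}, the map $\psi\mapsto\val{\psi(\tau)}$ is a homomorphism $L_T\to\B$. So $s\mapsto\val{\psi_s(\tau)}$ is a $T$-pattern, and its values lie in $U$ by \L o\'s's theorem. Take a solution $(b_\alpha)$ in $U$. We may assume $b_\alpha\le z_\alpha$.

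Refine $W$ so that, for $\alpha\in F(w)$, each $w\in W$ decides $b_\alpha$ and the names occurring in $\varphi_\alpha(x,\tau)$. Then $w$ decides every $b_\alpha$, and $s(w)=\{\alpha:w\le b_\alpha\}$ is a subset of $F(w)$. Since
\[
w\le b_{s(w)}\le\val{\psi_{s(w)}(\tau)},
\]
there is by \eqref{eq:value} some $\sigma(w)\in M$ satisfying $\varphi_\alpha(x,\tau(w))$ for all $\alpha\in s(w)$. This defines a name $\sigma\colon W\to M$, and for every $\alpha$,
\[
\val{\varphi_\alpha(\sigma,\tau)}\ge\bigvee\{w\in W:\alpha\in s(w)\}=b_\alpha\in U.
\]
Hence $\sigma/U$ realizes the type.

($\Rightarrow$) Let $a$ be as in \eqref{eq:pattern}, with values in $U$. Refine $W$ so that each $w\in W$ decides $a(s)$ for all $s\subseteq F(w)$. Let $\theta_w$ be the conjunction, over $s\subseteq F(w)$, of $\psi_s$ if $w\le a(s)$ and of $\neg\psi_s$ otherwise. Then $h(\theta_w)\ge w>0$, so $\theta_w$ is consistent with $T$. As $T$ is complete, some assignment $(\tau_y(w))_{y\in Y}$ in $M$ satisfies $\theta_w$. This defines names $\tau_y\colon W\to M$, and
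\begin{equation}\label{eq:agree}
z_s\wedge\val{\psi_s(\tau)}=z_s\wedge a(s)\qquad(s\in S),
\end{equation}
because both sides are the join of those $w\in W$ with $s\subseteq F(w)$ and $w\le a(s)$.

The right side of \eqref{eq:agree} lies in $U$. So $\{\varphi_\alpha(x,\tau/U):\alpha<\kappa\}$ is finitely satisfiable, and by saturation some $\sigma/U$ realizes it. Put $b_\alpha=z_\alpha\wedge\val{\varphi_\alpha(\sigma,\tau)}\in U$. Then $b_s\le z_s\wedge\val{\psi_s(\tau)}\le a(s)$ for all $s$.
\end{proof}

\section{The lifting lemma}

\begin{lemma}\label{lem:split}
There are a set $I$ of size $\kappa$ and a proper ideal $\mathcal N$ of $\Pow(I)$ with the following property. For every family $\mathcal C\subseteq\Pow(I)\setminus\mathcal N$ of size less than $2^\kappa$, there is $f\colon I\to S$ such that
\[
C\cap f^{-1}\{s\}\notin\mathcal N\qquad\text{for all }C\in\mathcal C\text{ and }s\in S.
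\]
\end{lemma}

\begin{proof}
Give $X=S^{\Pow(\kappa)}$ the product topology, with $S$ discrete. Let $I$ consist of those $i\in X$ for which there is a finite $u\subseteq\kappa$ such that $i(\eta)$ depends only on $\eta\cap u$. Then $|I|=\kappa$. Finitely many distinct subsets of $\kappa$ have distinct intersections with some finite $u$, so $I$ is dense in $X$. Hence the subsets of $I$ that are nowhere dense in $X$ form a proper ideal $\mathcal N$.

The closure of each $C\in\mathcal C$ contains a nonempty basic open set $V_C$, which restricts only finitely many coordinates. There are $2^\kappa$ coordinates, so some coordinate $\eta$ is restricted by no $V_C$. Put $f(i)=i(\eta)$. Then the closure of $C\cap f^{-1}\{s\}$ contains the nonempty open set $\{p\in V_C:p(\eta)=s\}$.
\end{proof}

We also use two textbook facts due to Sikorski \cite[\S5]{Kop}. Let $R$ be a subalgebra of a Boolean algebra $Q$, and let $k\colon R\to\B$ be a homomorphism.
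\begin{itemize}
\item[(S1)] Let $(q_\alpha)$ and $(b_\alpha)$ be families in $Q$ and $\B$. Suppose that, for all $r\in R$ and all disjoint finite sets of indices $s,t$,
\[
k(r)\wedge b_s\wedge\bigwedge_{\beta\in t}\neg b_\beta\ne0
\quad\Longrightarrow\quad
r\wedge q_s\wedge\bigwedge_{\beta\in t}\neg q_\beta\ne0.
\]
Then $k$ extends to a homomorphism on the subalgebra generated by $R$ and the $q_\alpha$ that sends each $q_\alpha$ to $b_\alpha$.
\item[(S2)] If $\B$ is complete, then $k$ extends to a homomorphism $Q\to\B$.
\end{itemize}
For (S1), disjunctive normal form shows that every Boolean equation in the $q_\alpha$ over $R$ is carried to a true equation in $\B$, so the extension is well defined. For (S2), apply (S1) to a single element $q$ with $b=\bigvee\{k(r):r\in R,\ r\le q\}$, and use Zorn's lemma.

\begin{lemma}[Lifting]\label{lem:lift}
Let $U$ be an ultrafilter on a complete Boolean algebra $\B$, and let $h\colon L\to\B$ be a homomorphism with $|L|\le\kappa$. Then there are homomorphisms
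\[
L\xrightarrow{\ e\ }\Pow(\kappa)\xrightarrow{\ j\ }\B,\qquad j\circ e=h,
\]
such that the ultrafilter $D=j^{-1}[U]$ is $\kappa$-regular and, for every pattern $A$ in $\Pow(\kappa)$,
\begin{equation}\label{eq:transfer}
D\text{ solves }A\iff U\text{ solves }j\circ A.
\end{equation}
\end{lemma}

\begin{proof}
Take $I$ and $\mathcal N$ from Lemma~\ref{lem:split}. As $|I|=\kappa$, we may work with $\Pow(I)$ in place of $\Pow(\kappa)$. Let $Q=\Pow(I)/\mathcal N$, and write $[C]$ for the class of $C\subseteq I$. Since $(2^\kappa)^\kappa=2^\kappa$, we can list all patterns in $\Pow(I)$ as $(A_\xi)_{\xi<2^\kappa}$. We build an increasing chain of homomorphisms $j_\xi\colon Q_\xi\to\B$ $(\xi<2^\kappa)$, where $Q_\xi$ is a subalgebra of $Q$ of size at most $\kappa+|\xi|$. At limit stages we take unions.

\smallskip\noindent\emph{Start.}
By Lemma~\ref{lem:split} for $\mathcal C=\{I\}$, there is $g\colon I\to S$ with $g^{-1}\{s\}\notin\mathcal N$ for all $s$. Since $|L|\le|S|$, we can choose ultrafilters $p_s$ on $L$ $(s\in S)$ such that every nonzero element of $L$ lies in one of them. Define a homomorphism $e\colon L\to\Pow(I)$ by
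\[
e(l)=\{i\in I:l\in p_{g(i)}\}.
\]
If $l\ne0$, then $e(l)$ contains some $g^{-1}\{s\}$. Hence $l\mapsto[e(l)]$ embeds $L$ in $Q$. Let $Q_0$ be its image, and put $j_0([e(l)])=h(l)$.

\smallskip\noindent\emph{Successor step.}
Write $A=A_\xi$. Let $R$ be the subalgebra generated by $Q_\xi$ and all $[A(s)]$. Then $|R|\le\kappa+|\xi|<2^\kappa$. By (S2), extend $j_\xi$ to $k\colon R\to\B$. If $U$ does not solve the pattern $s\mapsto k([A(s)])$, let $j_{\xi+1}=k$.

Otherwise fix a solution $(b_\alpha)$ in $U$. Lemma~\ref{lem:split}, applied to one representative of each nonzero element of $R$, gives $f\colon I\to S$ with
\begin{equation}\label{eq:fresh}
r\wedge[f^{-1}\{s\}]\ne0\qquad\text{for all nonzero }r\in R\text{ and all }s\in S.
\end{equation}
For $\alpha<\kappa$ define
\begin{equation}\label{eq:B}
B_\alpha=\{i\in I:\alpha\in f(i)\text{ and }i\in A(f(i))\}.
\end{equation}
Each $i$ lies in $B_\alpha$ for only finitely many $\alpha$. Moreover $B_s\subseteq A(s)$ for all $s$. This is trivial for $s=\emptyset$, and otherwise $i\in B_s$ gives $s\subseteq f(i)$ and $i\in A(f(i))\subseteq A(s)$.

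We check the hypothesis of (S1) for $q_\alpha=[B_\alpha]$. Let $r\in R$, let $s,t\in S$ be disjoint, and suppose $k(r)\wedge b_s\ne0$. Since $b_s\le k([A(s)])$, the element $r\wedge[A(s)]$ of $R$ is nonzero. By \eqref{eq:B}, a point of $A(s)\cap f^{-1}\{s\}$ lies in $B_\alpha$ exactly when $\alpha\in s$. Therefore, by \eqref{eq:fresh},
\[
r\wedge q_s\wedge\bigwedge_{\beta\in t}\neg q_\beta
\ \ge\ r\wedge[A(s)]\wedge[f^{-1}\{s\}]\ \ne\ 0.
\]
So (S1) extends $k$ to a homomorphism $j_{\xi+1}$, on the subalgebra generated by $R$ and the $[B_\alpha]$, with $j_{\xi+1}([B_\alpha])=b_\alpha$. In either case we have added at most $\kappa$ generators to $Q_\xi$, so the size bound is preserved.

\smallskip\noindent\emph{Conclusion.}
Every $C\subseteq I$ is a value of some pattern: take $A(s)=C$ for all $s\ne\emptyset$. So $\bigcup_\xi j_\xi$ is defined on all of $Q$. Let $j\colon\Pow(I)\to\B$ be its composition with the quotient map. Then $j\circ e=h$.

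The image under $j$ of a solution of $A$ in $D$ is a solution of $j\circ A$ in $U$. Conversely, suppose $U$ solves $j\circ A$, and let $A=A_\xi$. Then step $\xi$ produced sets $B_\alpha$ with $B_s\subseteq A(s)$ and $j(B_\alpha)\in U$, so $D$ solves $A$. This proves \eqref{eq:transfer}. The converse applies in particular to the constant pattern $A(s)=I$, and the resulting sets $B_\alpha\in D$ witness that $D$ is $\kappa$-regular.
\end{proof}

\section{Proof of the theorem}

(a)$\Rightarrow$(b). Let $U$ be a $\kappa$-regular ultrafilter on a complete Boolean algebra $\B$, and suppose it $\kappa^+$-saturates $T_1$. Let $a(s)=h(\psi_s)$ be a $T_0$-pattern with values in $U$. By Lemma~\ref{lem:sat}, it suffices to show that $U$ solves $a$. Apply Lemma~\ref{lem:lift} to $h\colon L_{T_0}\to\B$, obtaining $e$, $j$ and $D$.

If $A$ is a $T_1$-pattern with values in $D$, then $j\circ A$ is a $T_1$-pattern with values in $U$. So $U$ solves $j\circ A$ by Lemma~\ref{lem:sat}, and $D$ solves $A$ by \eqref{eq:transfer}. Thus $D$ solves every $T_1$-pattern with values in $D$. By (a) and Lemma~\ref{lem:sat}, it also solves every $T_0$-pattern with values in $D$. One such pattern is $s\mapsto e(\psi_s)$, whose image under $j$ is $a$. By \eqref{eq:transfer}, $U$ solves $a$.

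\smallskip
(b)$\Rightarrow$(c) is trivial.

\smallskip
(c)$\Rightarrow$(a). The algebra $\Pow(\kappa)$ is complete, is $\kappa^+$-c.c., and has cardinality $2^\kappa$. Let $D$ be a $\kappa$-regular ultrafilter on it, let $M_0\models T_0$ and $M_1\models T_1$, and suppose $M_1^\kappa/D$ is $\kappa^+$-saturated. By Lemma~\ref{lem:sat}, $D$ $\kappa^+$-saturates $T_1$, and hence $T_0$ by (c). By Lemma~\ref{lem:sat} again, $M_0^\kappa/D$ is $\kappa^+$-saturated. \qed

\end{document}
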